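\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,microtype,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Twisted Powers averaging]{Simplicity and Powers averaging for twisted algebras of discrete linear groups}
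\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Gamma$ be a discrete subgroup of $\GL_n(\C)$ and let $\sigma$ be a $2$-cocycle on $\Gamma$. We show that simplicity, uniqueness of the trace and Powers averaging are equivalent for $C_r^*(\Gamma,\sigma)$, and we characterize them algebraically. The proof rests on a dichotomy for arbitrary countable groups of affine maps of a torus, which implies that every minimal such action is uniquely ergodic. We also prove that simplicity implies generalized Powers averaging for all crossed products by groups such as $\Z^d\rtimes\Z$ and $\Z^d\rtimes\SL_d(\Z)$.
\end{abstract}
\maketitle

\section{Introduction}

The averaging argument of Powers~\cite{Po} gives both simplicity and uniqueness of the trace for a reduced group $C^*$-algebra. Following the boundary characterization of Kalantar--Kennedy~\cite{KK}, Haagerup~\cite{Ha} and Kennedy~\cite{Ke} showed that this argument applies to every $C^*$-simple group. For linear groups there is also an algebraic test. By Breuillard--Kalantar--Kennedy--Ozawa~\cite{BKKO}, who extended work of Poznansky, all three properties hold exactly when the amenable radical is trivial.

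Amrutam--Ursu~\cite{AU} found the form of averaging that characterizes simplicity of commutative crossed products. For a noncommutative unital $\Gamma$-simple algebra $A$, Amrutam--Khosravi--Naghavi~\cite{AKN} proved that this generalized Powers averaging property (GPAP) amounts to uniqueness of the equivariant pseudo-expectation. They left aside whether simplicity of $A\rtimes_r\Gamma$ suffices. They showed that it does under the vanishing obstruction hypothesis of Kennedy--Schafhauser~\cite{KS}, and for the FC-hypercentral groups studied by Geffen--Ursu~\cite{GU}.

The obstruction of \cite{KS} is a $2$-cocycle, so the basic test case is the reduced twisted group algebra $C_r^*(\Gamma,\sigma)$. Kleppner's condition is necessary for this algebra to be simple or to have a unique trace. It is sufficient for nilpotent groups by Packer~\cite{Pa}, and for FC-hypercentral groups by B\'edos--Omland~\cite{BO16}. Bryder--Kennedy~\cite{BK} obtained both properties for every cocycle on a $C^*$-simple group. In general Kleppner's condition is insufficient. B\'edos--Omland~\cite{BO18} studied the problem of deciding the two properties and the relation between them, and settled it for several families of examples. Our first result solves this problem for all discrete subgroups of $\GL_n(\C)$.

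\begin{maintheorem}\label{thm:A}
Let $\Gamma$ be a countable group whose amenable radical $R$ is virtually polycyclic and such that $\Gamma/R$ is $C^*$-simple. For instance, $\Gamma$ may be any discrete subgroup of $\GL_n(\C)$. For a $2$-cocycle $\sigma\colon\Gamma\times\Gamma\to\T$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $C_r^*(\Gamma,\sigma)$ is simple.
\item The canonical trace $\tau$ is its only tracial state.
\item For every $x\in C_r^*(\Gamma,\sigma)$, the norm closed convex hull of $\{\lambda_sx\lambda_s^*:s\in\Gamma\}$ contains $\tau(x)1$.
\item Kleppner's condition holds, and $\sigma$ is not cohomologous to a cocycle inflated from $\Gamma/N$ for any nontrivial abelian normal subgroup $N$.
\end{enumerate}
\end{maintheorem}

The theorem covers all virtually polycyclic groups and all subgroups of $\GL_n(\Z)$, finitely generated or not. For infinite virtually polycyclic groups it also shows that simplicity is equivalent to selflessness in the sense of Robert~\cite{Ro} (Corollary~\ref{cor:selfless}). Selflessness of twisted algebras of amenable groups has recently been studied by Omland~\cite{Om}.

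The main step is a statement about tori. By an \emph{affine factor} of an affine action we mean its quotient by a closed group of translations which is invariant under the linear part.

\begin{maintheorem}\label{thm:B}
For an affine action of a countable group on $\T^d$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The action is minimal.
\item The action is uniquely ergodic.
\item Every nonempty closed convex invariant subset of $\Prob(\T^d)$ contains the Haar measure.
\item No affine factor of positive dimension has a fixed point.
\end{enumerate}
\end{maintheorem}

For one transformation, results of this kind go back to Hahn~\cite{Hahn} and Hoare--Parry~\cite{HP}. For large linear parts they belong to the theory of random walks on tori of Bourgain--Furman--Lindenstrauss--Mozes~\cite{BFLM} and Benoist--Quint~\cite{BQ}. He--Lakrec--Lindenstrauss~\cite{HLL} treated affine walks with strongly irreducible linear part. Theorem~\ref{thm:B} makes no assumption on the linear part. We apply a theorem of He--de Saxc\'e~\cite{HS} on semisimple linear walks twice. The first application produces a measurable invariant section over a factor, and the second controls its second differences.

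We then return to arbitrary coefficient algebras. The group $V$ in the next theorem is defined in Section~\ref{sec:setup}. Up to finite index, it is the center of the Fitting subgroup of $R$.

\begin{maintheorem}\label{thm:C}
Let $\Gamma$ be as in Theorem~\ref{thm:A}. Assume that its image in $\GL(V)$ is virtually cyclic or has semisimple Zariski closure. Then, for every unital $\Gamma$-simple $\Gamma$-$C^*$-algebra $A$, the crossed product $A\rtimes_r\Gamma$ is simple if and only if it has GPAP.
\end{maintheorem}

This applies to every group $\Z^d\rtimes\Z$, and to the arithmetic subgroups of every $\Q$-group whose solvable radical is unipotent. We have not been able to remove the assumption on $V$. Remark~\ref{rem:higher} relates one of the remaining cases to a measure rigidity conjecture of Furstenberg type. We make no claim about groups whose amenable radical is not virtually polycyclic.

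\subsection*{Organization of the Paper}
Section~\ref{sec:setup} contains the conventions and the results that we quote. Theorem~\ref{thm:B} is proved in Section~\ref{sec:affine}. In Section~\ref{sec:pseudo} we show that $V$ detects every noncanonical pseudo-expectation, and deduce Theorem~\ref{thm:A}. Section~\ref{sec:simple} contains the proof of Theorem~\ref{thm:C} and an example.

\section{Notation and preliminaries}\label{sec:setup}

Let $\Gamma$ be a countable group and $\sigma$ a normalized $\T$-valued $2$-cocycle. Let $(A,\alpha)$ be a unital $\Gamma$-simple $\Gamma$-$C^*$-algebra, and let $I=I_\Gamma(A)$ be Hamana's equivariant injective envelope~\cite{Ham}. The center $Z(I)$ is $\Gamma$-simple \cite[Lemma~2.6]{AKN}. If $A=\C$, then $I=C(\partial_F\Gamma)$ by \cite{KK}. We work in the reduced twisted crossed product
\[
D=I\rtimes_r^\sigma\Gamma\supseteq A\rtimes_r^\sigma\Gamma,\qquad
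\lambda_g\lambda_h=\sigma(g,h)\lambda_{gh},\qquad \lambda_gb\lambda_g^*=\alpha_g(b).
\]
The group acts on $D$ by conjugation, and $E\colon D\to I$ is the canonical faithful conditional expectation. Only the cases $A=\C$ and $\sigma=1$ will be needed.

A \emph{pseudo-expectation} is an equivariant u.c.p.\ map $P\colon A\rtimes_r^\sigma\Gamma\to I$ which is the identity on $A$. By injectivity and rigidity of $I$, it extends to an equivariant conditional expectation $D\to I$, again denoted by $P$. For $\sigma=1$, GPAP asks that each $y\in A\rtimes_r\Gamma$ with $E(y)=0$ have averages $\sum_ja_j\lambda_{s_j}y\lambda_{s_j}^*a_j^*$ of arbitrarily small norm, where $a_j\in A$ and $\sum_ja_ja_j^*=1$. It holds if and only if $E$ is the only pseudo-expectation, and it implies simplicity \cite[Theorem~3.3 and Corollary~4.1]{AKN}.

An element $g$ is \emph{$\sigma$-regular} if $\lambda_g$ commutes with $\lambda_h$ whenever $g$ commutes with $h$. We write $\FC(\Gamma)$ for the group of elements with finite conjugacy class. \emph{Kleppner's condition} says that $e$ is the only $\sigma$-regular element of $\FC(\Gamma)$. Put $\Gamma_\sigma=\{c\lambda_g:c\in\T,\ g\in\Gamma\}$. Then $\sigma$ is cohomologous to a cocycle inflated from $\Gamma/N$ exactly when $N$ is the image of a normal subgroup of $\Gamma_\sigma$ which meets $\T$ trivially.

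A nonempty compact convex $\Gamma$-space $\K$ is \emph{irreducible} if it has no proper nonempty closed convex invariant subset. Every nonempty compact convex $\Gamma$-space contains an irreducible one, and equivariant affine images of irreducible spaces are irreducible. There is always an equivariant continuous map $\partial_F\Gamma\to\K$; see \cite{Gl}.

Suppose now that the amenable radical $R$ of $\Gamma$ is virtually polycyclic. Its Fitting subgroup $\Fit(R)$ is its largest nilpotent normal subgroup. Fix a torsion-free characteristic subgroup $U$ of finite index in $\Fit(R)$, and put $V=Z(U)$. Both are normal in $\Gamma$, and $V$ is free abelian of finite rank. We refer to \cite{Se} for the facts on polycyclic groups used here.

\begin{lemma}\label{lem:fitting}
An element of $\Gamma$ with finitely many $U$-conjugates centralizes $U$. Moreover, $V$ has finite index in $C=C_R(U)$.
\end{lemma}
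\begin{proof}
Such an element commutes with a positive power of each $u\in U$. Roots in $U$ are unique, so it commutes with $u$.

If $C/V$ were infinite, it would have an infinite abelian characteristic subgroup. The preimage of this subgroup in $C$ is nilpotent and normal in $R$, so it lies in $\Fit(R)$. This is impossible because $V=C\cap U$ has finite index in $C\cap\Fit(R)$.
\end{proof}

\begin{lemma}
Every discrete subgroup $\Gamma$ of $\GL_n(\C)$ satisfies the hypotheses of Theorem~\ref{thm:A}.
\end{lemma}
\begin{proof}
By the Tits alternative, $R$ is virtually solvable. A finite index subgroup of $R$ is therefore a discrete subgroup of a connected solvable Lie group, and so it is polycyclic \cite[Chapter~III]{Ra}. The Zariski closure $\overline R$ is virtually solvable and normalized by $\Gamma$, whence $\Gamma\cap\overline R=R$. Thus $\Gamma/R$ embeds in the linear algebraic group $\overline\Gamma/\overline R$. Its amenable radical is trivial, so it is $C^*$-simple by \cite{BKKO}.
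\end{proof}

\begin{lemma}\label{lem:neumann}
Let a group $\Delta$ act on a set $\Omega$ with all orbits infinite, and let $F\subseteq\Omega$ be finite. Then there are $\delta_1,\delta_2,\ldots\in\Delta$ such that the sets $\delta_jF$ are pairwise disjoint.
\end{lemma}
\begin{proof}
By Neumann's separation lemma~\cite{Ne}, some translate of $F$ misses any given finite set. Apply this repeatedly.
\end{proof}

A \emph{lattice} is a free abelian group of finite rank. We call an action of $\Delta$ on a lattice $M$ \emph{connected} if the Zariski closure of its image is connected. We call it \emph{semisimple} if this closure is connected and semisimple. A connected action restricts to a connected action of $[\Delta,\Delta]$. Its Zariski closure is unchanged on passing to a subgroup of finite index, which has two consequences.
\begin{enumerate}[label=\textup{(Z\arabic*)},leftmargin=*]
\item In an algebraic representation of the closure, every vector with finite $\Delta$-orbit is fixed.
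\item A character in $\wh M$ with finite orbit has finite order on the subgroup $[\Delta,M]$ generated by the elements $\delta g-g$.
\end{enumerate}
For (Z2), note that $[\Delta',M]$ has finite index in $[\Delta,M]$ when $\Delta'$ has finite index in $\Delta$.

For a semisimple action on a lattice $L$, let $E_L\subseteq\operatorname{Hom}(L,\R)$ be the space of functionals with bounded orbit, equipped with an invariant inner product. Write $\exp v=e^{2\pi iv(\cdot)}\in\wh L$. We call a character \emph{tame} if it equals $q\exp v$ with $q$ of finite order and $v\in E_L$. The tame characters form the union of the compact symmetric invariant sets
\[
Z_{L,r}=\{q\exp v:\ q^r=1,\ \|v\|\le r\},\qquad r=1,2,\ldots.
\]
Suppose that $L\neq0$ has no nonzero fixed vector. A rational functional with bounded orbit has finite orbit, so it vanishes by (Z1) and complete reducibility. Hence the expression $q\exp v$ is unique. Also $E_L\ne\operatorname{Hom}(L,\R)$, so each $Z_{L,r}$ is Haar null.

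We shall use the following qualitative form of the equidistribution theorem of He--de Saxc\'e~\cite{HS}.

\begin{theorem}\label{thm:HS}
Let $\mu_0$ be a finitely supported symmetric probability measure on $\GL(W)$, where $W$ is a lattice. Assume that its support generates a group $\Delta_0$ with connected semisimple Zariski closure. Let $\chi\in\wh W$ and $w\in W$. If $\sum_\delta\mu_0^{*n}(\delta)\chi(\delta w)$ does not tend to $0$, then the restriction of $\chi$ to $W\cap\operatorname{span}_\Q(\Delta_0w)$ is tame.
\end{theorem}

In \cite{HS} it is shown that, if the sum has modulus at least $t>0$ at a large time $n$, then this restriction is exponentially close in $n$ to a compact set of tame characters independent of $n$. Theorem~\ref{thm:HS} follows on letting $n\to\infty$ along a subsequence.

\begin{lemma}\label{lem:tame}
Consider a semisimple action of $\Delta$ on a lattice $W$. Let $w_1,\ldots,w_k\in W$ be vectors that are not fixed. Let $\eta$ be a finite positive measure on $\wh W$ such that, for some $c>0$,
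\[
\sum_i\wh\eta(\delta w_i)\ge c\qquad(\delta\in\Delta).
\]
Then there are $r\geq1$ and an invariant subgroup $L\ne0$ without nonzero fixed vectors such that the image of $\eta$ in $\wh L$ gives positive mass to $Z_{L,r}$.
\end{lemma}
\begin{proof}
A Zariski dense subgroup of a connected semisimple group in characteristic zero has a finitely generated Zariski dense subgroup. Choose $\mu_0$ accordingly, and average the assumed inequality over $\mu_0^{*n}$. By dominated convergence and Theorem~\ref{thm:HS}, there is $i$ such that a set of characters of positive measure is tame on $W_i=W\cap\operatorname{span}_\Q(\Delta w_i)$. Take $L=[\Delta,W_i]$.
\end{proof}

\section{Affine actions and averaging}\label{sec:affine}

We describe affine actions by extensions. Let
\[
1\longrightarrow\T\longrightarrow\wt M\longrightarrow M\longrightarrow0
\]
be an extension of abelian groups with $M$ a lattice, and let $\Gamma$ act on $\wt M$ by automorphisms fixing $\T$ pointwise. The set $T_M$ of characters of $\wt M$ which are the identity on $\T$ is a principal homogeneous space of the torus $\wh M$, and $\Gamma$ acts on it affinely. Every affine action on $\T^d$ arises in this way, with $\wt M$ the group of affine maps $\T^d\to\T$.

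For $L\le M$, let $\wt L$ be its preimage, and let $T_M\to T_L$ be the restriction map. The affine factors are the spaces $T_L$ with $L$ invariant. Call a subgroup of $\wt M$ \emph{split} if it is nontrivial and meets $\T$ trivially. On taking kernels, fixed points in factors of positive dimension correspond to invariant split subgroups.

For $\nu\in\Prob(T_M)$ and $g\in M$, the modulus of $\int\chi(\tilde g)\,d\nu(\chi)$ does not depend on the lift $\tilde g$. We denote it by $|\wh\nu(g)|$. Haar measures are written $dz$, $dt$, and so on.

\begin{lemma}\label{lem:normalize}
Let $\Delta$ be a normal subgroup of $\Gamma$, and let $N_0$ be a $\Delta$-invariant split subgroup. Assume that $\Delta$ has finite index, or that the $\Delta$-module $N_0\otimes\Q$ has no trivial composition factor. Then there is a $\Gamma$-invariant split subgroup.
\end{lemma}
\begin{proof}
Suppose first that $\Delta$ has finite index. Shrinking $N_0$, assume that $N_0\otimes\Q$ is irreducible. The group $N$ generated by the $\Gamma$-translates of $N_0$ is finitely generated. The module $N\otimes\Q$ is completely reducible for $\Delta$, and hence for $\Gamma$. So $(N\cap\T)\otimes\Q$ has a nonzero $\Gamma$-invariant complement. Let $N'$ be its preimage in $N$.

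In the second case, define $N$ in the same way. Finitely many translates of $N_0$ generate a group $N_1$ with the same image in $M$ as $N$. Since $N\subseteq N_1\T$, the $\Gamma$-invariant group $N'=[\Delta,N]$ equals $[\Delta,N_1]$. The module $N_1\otimes\Q$ has no trivial composition factor. Therefore $N'$ has finite index in $N_1$, and $N_1\cap\T$ is finite.

In both cases $N'$ is infinite, finitely generated and $\Gamma$-invariant, and $N'\cap\T$ is its torsion subgroup. If this subgroup has order $m$, then the $m$th powers in $N'$ form the required split subgroup.
\end{proof}

The next two lemmas share the following setting. A countable group $\Delta$ acts on $\wt M$, and its action on $M$ is connected. An invariant subgroup $M_1$ is given such that $W=M/M_1$ is a nonzero lattice. The action on $W$ is semisimple and has no nonzero fixed vector.

To \emph{shrink $W$} is to replace it by a nonzero invariant subgroup and $M$ by the preimage of that subgroup. This preserves the setting. An \emph{invariant section} is a measurable equivariant section $s\colon B\to T_M$ of the map $T_M\to T_{M_1}$, defined on an invariant set $B\subseteq T_{M_1}$ of positive Haar measure.

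If $\nu\in\Prob(T_M)$ projects to the Haar measure of $T_{M_1}$, write $\nu=\int\nu_z\,dz$. Let $\eta_\nu\in\Prob(\wh W)$ be the law of $\chi'/\chi$ under $\int\nu_z\otimes\nu_z\,dz$. Parseval's identity on $T_{M_1}$ gives
\begin{equation}\label{eq:parseval}
\wh{\eta_\nu}(g+M_1)=\int\Bigl|\int\chi(\tilde g)\,d\nu_z(\chi)\Bigr|^2dz=\sum_{h\in g+M_1}|\wh\nu(h)|^2\le1 .
\end{equation}
This identity does not involve the action.

\begin{lemma}\label{lem:section}
Let $\mu$ be a probability measure on $\Delta$ with full support. Let $\nu\in\Prob(T_M)$ be $\mu$-stationary with Haar projection to $T_{M_1}$. Suppose that there are a finite set $F\subseteq M\setminus M_1$ and $c>0$ with $\sum_{g\in F}|\wh\nu(\delta g)|^2\ge c$ for all $\delta\in\Delta$. Then, after shrinking $W$, there is an invariant section.
\end{lemma}
\begin{proof}
By \eqref{eq:parseval} and Lemma~\ref{lem:tame}, we may shrink $W$ so that $\eta_\nu(Z)>0$ for some $Z=Z_{W,r}$. For $\chi$ in the fiber over $z$, put $f(\chi)=\nu_z(\chi Z)$. This function is upper semicontinuous on each fiber. Let $m(z)$ be its maximum there. Then $\int m\,dz\ge\int f\,d\nu=\eta_\nu(Z)>0$.

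Haar measure on $T_{M_1}$ is invariant. Hence stationarity gives $\nu_z=\sum_\delta\mu(\delta)\,\delta\nu_{\delta^{-1}z}$ almost everywhere, and
\begin{equation}\label{eq:harmonic}
f(\chi)=\sum_\delta\mu(\delta)f(\delta^{-1}\chi)
\end{equation}
on almost every fiber. Thus $m(z)\le\sum_\delta\mu(\delta)m(\delta^{-1}z)$. The two sides have the same integral, so they agree almost everywhere. Strict convexity of the $L^2$-norm now shows that $m$ is invariant. For $z\in B=\{m>0\}$, let $C_z$ be the compact subset of the fiber on which $f=m(z)$. By \eqref{eq:harmonic}, we have $\delta C_z=C_{\delta z}$ almost everywhere.

Choose a maximal family of points $\chi_j\in C_z$ for which the sets $\chi_jZ$ are disjoint. It has at most $1/m(z)$ members, and the sets $\chi_jZZ$ cover $C_z$. The group $\exp E_W$ acts freely on the fiber. Its orbits are Euclidean affine spaces, which $\Delta$ permutes isometrically. By the covering just obtained, $C_z$ meets finitely many orbits, each in a bounded set. Let $O_z$ be the set of circumcenters of these bounded sets. This is a measurable equivariant family of nonempty finite sets. Passing to an invariant subset of $B$, assume that $|O_z|=k$ is constant.

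Shrink $W$ to $kW$. The new group $\wt M$ consists of the products $h\tilde g^{\,k}$, with $h\in\wt M_1$ and $\tilde g$ in the old group $\wt M$. Define
\[
s(z)(h\tilde g^{\,k})=z(h)\prod_{\chi\in O_z}\chi(\tilde g).
\]
If $\tilde g^{\,k}\in\wt M_1$, then $\tilde g\in\wt M_1$, and the product over $O_z$ equals $z(\tilde g^{\,k})$. So $s(z)$ is a well defined character extending $z$, and $s$ is equivariant.
\end{proof}

\begin{lemma}\label{lem:rigid}
If there is an invariant section, then $\wt M$ has a $\Delta$-invariant split subgroup which maps injectively to $W$.
\end{lemma}
\begin{proof}
Let $s\colon B\to T_M$ be the section. For $\tilde g\in\wt M$, put $F_{\tilde g}(z)=s(z)(\tilde g)$ on $B$ and $F_{\tilde g}=0$ elsewhere. Let $\Delta$ act diagonally on
\[
\Omega=T_{M_1}\times\wh{M_1}\times\wh{M_1}.
\]
The space $L^2(\Omega)$ has an orthonormal basis of characters indexed by $M_1^3$, which $\Delta$ permutes up to scalars. Project these basis vectors onto a finite-dimensional invariant subspace. The squared norms of the projections form a summable invariant function on $M_1^3$. By (Z1), we obtain the following.
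\begin{itemize}[leftmargin=2em]
\item[$(*)$] Every finite-dimensional invariant subspace of $L^2(\Omega)$ lies in the closed span of the characters indexed by $(M_1^\Delta)^3$.
\end{itemize}
Here $M_1^\Delta$ is the group of fixed vectors. These characters are eigenfunctions of $\Delta$, so $[\Delta,\Delta]$ fixes them.

\smallskip
\noindent\emph{Step 1: second differences.}
When $z,zt,zt',ztt'\in B$, put
\[
d(z,t,t')=\frac{s(z)\,s(ztt')}{s(zt)\,s(zt')}\in\wh W .
\]
We claim that, after shrinking $W$, the set $\Omega_0=\{d=1\}$ has positive measure.

The image $\theta$ of Haar measure under $d$ is a finite invariant measure. If $\tilde g$ lifts $w\in W$, then $\wh\theta(w)$ is the sum of the fourth powers of the moduli of the Fourier coefficients of $F_{\tilde g}$. In particular, $\wh\theta(w)>0$. Apply Lemma~\ref{lem:tame} with one vector $w\neq0$. After shrinking $W$, we get $d=q\exp v$ on an invariant set of positive measure, with $q$ of finite order and $v$ bounded.

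Extended by zero, $v$ is a bounded equivariant map $\Omega\to E_W$. Its coordinates span a finite-dimensional invariant subspace of $L^2(\Omega)$. By $(*)$, its values are almost everywhere fixed by $[\Delta,\Delta]$. This group has the same Zariski closure in $\GL(W)$ as $\Delta$, so $v=0$. Thus $d$ has finite order on a set of positive measure. Replacing $W$ by a multiple proves the claim.

\smallskip
\noindent\emph{Step 2: reduction to a trivial action on $M_1$.}
Let $H\le\wh{M_1}$ be the annihilator of $M_1^\Delta$. The set $\Omega_0$ is $\Delta$-invariant, so by $(*)$ it is invariant under translation by $H^3$, up to null sets. Fix a typical point $(z,t,t')\in\Omega_0$ and $\tilde g\in\wt M$. Let $f_1,\ldots,f_4$ be the functions on $H$ obtained by evaluating $F_{\tilde g}$ at $zh$, $zth$, $zt'h$ and $ztt'h$. Then
\begin{align*}
1&=\int_{H^3}f_1(h)\overline{f_2(hh_1)}\,\overline{f_3(hh_2)}f_4(hh_1h_2)\,dh\,dh_1\,dh_2\\
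&=\sum_{\xi\in\wh H}\wh f_1(\xi)\overline{\wh f_2(\xi)}\,\overline{\wh f_3(\xi)}\wh f_4(\xi)\le\max_{\xi\in\wh H}|\wh f_1(\xi)|.
\end{align*}
As $|f_1|\le1$, the function $f_1$ is almost everywhere a unimodular multiple of a character $\beta_z(g)\in\wh H=M_1/M_1^\Delta$.

The set of $z$ for which this holds for every $g$ has positive measure and is invariant under $H$ and $\Delta$. For such $z$, the map $\beta_z\colon M\to M_1/M_1^\Delta$ is a homomorphism extending the quotient map on $M_1$. It depends equivariantly on $z$. There are only countably many homomorphisms, so some value $\beta$ is taken on a set of positive measure. This value has finite orbit, and hence is equivariant by (Z1).

Put $M'=\ker\beta$. Then $M'\cap M_1=M_1^\Delta$ and $M'+M_1=M$. On the set $\{\beta_z=\beta\}$, the restriction of $s(z)$ to $\wt{M'}$ is $H$-invariant. It therefore defines an invariant section of $T_{M'}\to T_{M_1^\Delta}$. Replace $(M,M_1)$ by $(M',M_1^\Delta)$ and repeat Step~1. We may now assume that $\Delta$ acts trivially on $M_1$ and that $\Omega_0$ has positive measure.

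\smallskip
\noindent\emph{Step 3: a finite orbit.}
For $t\in\wh{M_1}$, let $\rho_t$ be the image of Haar measure on $B\cap t^{-1}B$ under the map $z\mapsto s(zt)/s(z)\in\wh M$. Since $\Delta$ fixes $t$, this measure is invariant. The points $z$ and $zt'$ are independent, so the measure of $\Omega_0$ equals $\int(\rho_t\otimes\rho_t)(\text{diagonal})\,dt$. Hence $\rho_t$ has an atom for a set of $t$ of positive measure. Atoms of $\rho_t$ have finite orbits. By (Z2), the character $s(zt)/s(z)$ has finite order on $L=[\Delta,M]$ for a set of pairs $(z,t)$ of positive measure.

This character restricts to $t$ on $M_1$. Almost every $t$ has infinite order on any given nonzero subgroup of $M_1$, so $L\cap M_1=0$. Thus $L$ embeds in $W$, and $L\ne0$. Next, $z$ and $zt$ are independent, and $\wh L$ has only countably many elements of finite order. So the image of $1_B\,dz$ under $z\mapsto s(z)|_{\wt L}$ has an atom. This image is invariant, and hence $T_L$ contains a finite orbit.

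Since $[\Delta,L]$ has finite index in $L$, the ratio of two points of this orbit has finite order by (Z2). For a suitable $m\ge1$, the orbit therefore maps to a fixed point of $T_{mL}$. The kernel of that point is the required subgroup.
\end{proof}

\begin{theorem}\label{thm:affine}
Let a countable group $\Gamma$ act on $\wt M$, fixing $\T$ pointwise. Suppose that some nonempty closed convex invariant set $\K\subseteq\Prob(T_M)$ does not contain the Haar measure. Then $\wt M$ has a $\Gamma$-invariant split subgroup.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:normalize} we may assume that the action on $M$ is connected. We may then assume that $\K$ is irreducible. Among the nonzero $g\in M$ with $|\wh\nu(g)|\ne0$ for some $\nu\in\K$, choose one whose orbit generates a subgroup of least rank. Replace $M$ by that subgroup and $\K$ by its image.

The measures in $\K$ whose coefficients vanish on $\Gamma g$ form a proper closed convex invariant subset, which must be empty. By compactness and invariance, there are a finite set $F\subseteq\Gamma g$ and $c>0$ with
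\begin{equation}\label{eq:bias}
\sum_{h\in F}|\wh\nu(\gamma h)|^2\ge c\qquad(\nu\in\K,\ \gamma\in\Gamma).
\end{equation}
Choose an invariant subgroup $M_1$ such that $W=M/M_1$ is a nonzero lattice and $W\otimes\Q$ is irreducible. By the choice of $g$, every $\nu\in\K$ projects to the Haar measure of $T_{M_1}$. Also $F\cap M_1=\varnothing$.

We claim that if a normal subgroup $\Delta$ has connected action on $M$ and trivial action on $W$, then it acts trivially on $\wt M$. Suppose that $\Delta g$ is infinite. Then all $\Delta$-orbits in $\Gamma g$ are infinite. Lemma~\ref{lem:neumann} gives infinitely many disjoint translates of $F$ inside $F+M_1$, which contradicts \eqref{eq:parseval} and \eqref{eq:bias}. By (Z1), $\Delta$ fixes $\Gamma g$ pointwise, so it acts on $T_M$ by translations. The $\Delta$-invariant measures in $\K$ then form a nonempty closed convex $\Gamma$-invariant set, which is all of $\K$. For each $h\in\Gamma g$, some $\nu\in\K$ has $|\wh\nu(h)|\ne0$. Hence $\Delta$ fixes the lifts of $h$. These lifts generate $\wt M$, and the claim follows.

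Now let $\Delta=[\Gamma,\Gamma]$, and suppose first that it acts trivially on $W$. By the claim, $\Gamma$ acts on $\wt M$ through an abelian group. If every element is unipotent on $M$, then $\Gamma$ acts trivially on $W$ by irreducibility. The claim, applied to $\Gamma$, shows that any lift of $g$ generates an invariant split subgroup.

Otherwise choose $a\in\Gamma$ which is not unipotent on $M$. Let $n$ be the rank of $M$, write $\wt M$ additively, and put $N=(a-1)^{n+1}\wt M$. This subgroup is nonzero and $\Gamma$-invariant. The maps $(a-1)^n$ and $(a-1)^{n+1}$ have the same kernel on $M$. So $(a-1)^{n+1}x\in\T$ implies $(a-1)^nx\in\T$, and then $(a-1)^{n+1}x=0$. Thus $N$ is split.

Finally, suppose that $\Delta$ acts nontrivially on $W$. By irreducibility, the Zariski closure of $\Gamma$ in $\GL(W)$ is reductive and $W^\Delta=0$. So the action of $\Delta$ on $W$ is semisimple. Choose $\mu\in\Prob(\Delta)$ with full support and a $\mu$-stationary $\nu\in\K$. In view of \eqref{eq:bias}, Lemmas~\ref{lem:section} and~\ref{lem:rigid} give a $\Delta$-invariant split subgroup which embeds in $W$. Lemma~\ref{lem:normalize} completes the proof.
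\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:affine} gives (iv)$\Rightarrow$(iii). Applying (iii) to the measures carried by a closed invariant set gives (i). Applying it to a single invariant measure gives (ii). If (iv) fails, the fiber over a fixed point is an invariant coset of a proper closed subgroup. Its Haar measure is invariant, so (i) and (ii) both fail.
\end{proof}

\section{Pseudo-expectations and the amenable radical}\label{sec:pseudo}

From now on $\Gamma$ is as in Theorem~\ref{thm:A}. The reduction in this section is modeled on the reduction of characters to the Fitting subgroup; see \cite{LV}, and \cite{BV} for arithmetic groups.

Fix a pseudo-expectation $P$ and, following \cite{KS,GU}, put
\[
x_g=P(\lambda_g),\qquad z_g=x_g^*x_g,\qquad w_g=x_g^*\lambda_g .
\]
Bimodularity gives $x_gb=\alpha_g(b)x_g$ for $b\in I$. It follows that $z_g\in Z(I)$ and that $w_g$ commutes with $I$. Neither $z_g$ nor $w_g$ changes when $\lambda_g$ is multiplied by an element of $\T$. Therefore
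\begin{equation}\label{eq:w}
\alpha_s(z_g)=z_{sgs^{-1}},\qquad\lambda_sw_g\lambda_s^*=w_{sgs^{-1}},\qquad P(w_g)=z_g .
\end{equation}
If $x_g\ne0$, then $\Gamma$-simplicity of $Z(I)$ provides a finite set $F$ of conjugates of $g$ and $c>0$ such that
\begin{equation}\label{eq:F}
\sum_{h\in F}z_h\ge c1 .
\end{equation}
We say that $P$ is \emph{canonical on} a subgroup $K$ if $x_g=0$ for all $g\in K\setminus\{e\}$.

The first lemma is the averaging argument of \cite{BK}, taken modulo $R$.

\begin{lemma}\label{lem:radical}
If $x_g\ne0$, then $g\in R$.
\end{lemma}
\begin{proof}
Take $F$ and $c$ as in \eqref{eq:F}, and let $\mu\in\Prob(\Gamma)$ have finite support. Write $\pi$ for the regular representation of $\Gamma/R$. For every finite sum with $b_h\in I$, we have $\|\sum_hb_h\lambda_h\|\le\|\sum_h\|b_h\|\pi(h)\|$. To see this, use the regular representation of $D$ and take the norms of the restrictions of a vector to the cosets of $R$. Consequently,
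\[
c\le\Bigl\|P\Bigl(\sum_{s}\sum_{h\in F}\mu(s)w_{shs^{-1}}\Bigr)\Bigr\|\le\Bigl\|\sum_s\sum_{h\in F}\mu(s)\pi(shs^{-1})\Bigr\|.
\]
If $g\notin R$, Powers averaging for $\Gamma/R$ \cite{Ha,Ke} makes the right side arbitrarily small.
\end{proof}

The inequality in the next proof also appears in \cite[Proposition~4.4]{AKN}, where the argument is credited to Geffen--Ursu. We combine it with Lemma~\ref{lem:neumann}, so no invariant state is needed.

\begin{lemma}\label{lem:bessel}
Let $K$ and $\Delta$ be normal subgroups of $\Gamma$, with $P$ canonical on $K$. Suppose that $x_g\ne0$ and that the $\Delta$-conjugates of $g$ lie in finitely many cosets of $K$. Then $g$ has finitely many $\Delta$-conjugates.
\end{lemma}
\begin{proof}
Let $S$ be a finite subset of one coset of $K$, and put $y=\sum_{h\in S}w_h$. Then $P(y)=P(yy^*)=\sum_{h\in S}z_h$. The Schwarz inequality gives $\sum_{h\in S}z_h\le1$.

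Take $F$ and $c$ as in \eqref{eq:F}. The $\Delta$-conjugates of the elements of $F$ lie in finitely many cosets of $K$, say $m$. If $g$ has infinitely many $\Delta$-conjugates, then so does each element of $F$. For every $n$, Lemma~\ref{lem:neumann} then gives $n$ disjoint $\Delta$-conjugates of $F$. Each satisfies \eqref{eq:F}, so $nc\le m$ for all $n$, which is absurd.
\end{proof}

\begin{proposition}\label{prop:detect}
Assume that $P$ is canonical on $\FC(\Gamma)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $P$ is canonical on $V$, then $P=E$.
\item Let $M\le V$ be normal in $\Gamma$. If a finite index normal subgroup $\Gamma_0$ acts unipotently on $M$, then $P$ is canonical on $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $(U_i)$ be the upper central series of $U$, with $U_1=V$. Suppose that $P$ is canonical on $U_i$, where $i\ge1$, and let $g\in U_{i+1}$ satisfy $x_g\ne0$. The $U$-conjugates of $g$ lie in $gU_i$. Lemmas~\ref{lem:bessel} and~\ref{lem:fitting} give $g\in V$, so $g=e$. By induction, $P$ is canonical on $U$.

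Now let $g\in\Gamma$ satisfy $x_g\ne0$. Then $g\in R$ by Lemma~\ref{lem:radical}. Its $U$-conjugates lie in $gU$, so $g\in C_R(U)$ by Lemmas~\ref{lem:bessel} and~\ref{lem:fitting}. This normal subgroup is a finite union of cosets of $V$. Lemma~\ref{lem:bessel} with $K=V$ and $\Delta=\Gamma$ gives $g\in\FC(\Gamma)$. Hence $g=e$.

(ii) Put $M_0=\{e\}$, and let $M_{i+1}/M_i$ be the group of $\Gamma_0$-fixed points in $M/M_i$. These normal subgroups of $\Gamma$ reach $M$ after finitely many steps. Suppose that $P$ is canonical on $M_i$, and let $g\in M_{i+1}$ satisfy $x_g\neq0$. Lemma~\ref{lem:bessel} with $\Delta=\Gamma_0$ gives $g\in\FC(\Gamma)$, so $g=e$. The assertion follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\noindent(iii)$\Rightarrow$(i) and (ii). A closed ideal containing a nonzero $x\ge0$ contains $\tau(x)1\ne0$. A tracial state is constant on the convex hull in (iii), so it equals $\tau$.

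\smallskip
\noindent(i) or (ii)$\Rightarrow$(iv). Suppose that $g\ne e$ is $\sigma$-regular with finite conjugacy class. The sum of the distinct conjugates of $\lambda_g$ is a nonscalar central element. So the algebra is not simple, and a nonscalar central density with respect to $\tau$ gives a second tracial state.

Suppose next that a nontrivial abelian normal subgroup $N$ lifts to a normal subgroup $N'$ of $\Gamma_\sigma$ meeting $\T$ trivially. Then $C_r^*(N,\sigma)=C^*(N')$ has a character equal to $1$ on $N'$. Compose it with the canonical expectation onto $C_r^*(N,\sigma)$. The resulting state is conjugation invariant, hence tracial. It vanishes on $(1-u)^*(1-u)$ for $u\in N'$, so it is not faithful. Again (i) and (ii) both fail.

\smallskip
\noindent(iv)$\Rightarrow$(iii). We first show that every irreducible closed convex invariant set $\K$ of states equals $\{\tau\}$. Suppose otherwise, so that $\tau\notin\K$. An equivariant map $\partial_F\Gamma\to\K$ defines a pseudo-expectation $P\ne E$ for $A=\C$. Whenever $x_g\ne0$, some $\varphi\in\K$ has $\varphi(\lambda_g)\ne0$.

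We use the following observation twice. Let $\mathcal W$ be a $\Gamma$-invariant subspace of $C_r^*(\Gamma,\sigma)$ on which a normal subgroup $\Delta$ acts through an amenable group. The states in $\K$ which are $\Delta$-invariant on $\mathcal W$ form a nonempty closed convex $\Gamma$-invariant set. So all states in $\K$ have this property.

Let $g\in\FC(\Gamma)$, and let $\mathcal W$ be spanned by the conjugates of $\lambda_g$. Then $\Gamma$ acts on $\mathcal W$ by monomial matrices, which form a virtually abelian group. If $x_g\ne0$, the observation shows that $g$ is $\sigma$-regular. By Kleppner's condition, $P$ is canonical on $\FC(\Gamma)$. Proposition~\ref{prop:detect} now shows that the normal subgroup
\[
M=\langle g\in V:x_g\ne0\rangle
\]
is nontrivial. Apply the observation to $\Delta=V$ and the span of $\{\lambda_g:g\in V\}$. It follows that the unitaries $\lambda_g$ with $g\in M$ commute. Hence the preimage $\wt M$ of $M$ in $\Gamma_\sigma$ is abelian, and $C_r^*(M,\sigma)=C(T_M)$.

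The restriction of $\K$ to this algebra is irreducible and contains a measure other than Haar measure. So it does not contain Haar measure. Theorem~\ref{thm:affine} gives a nontrivial abelian normal subgroup of $\Gamma_\sigma$ meeting $\T$ trivially. This contradicts (iv).

Thus $\tau$ lies in the closed convex hull of the orbit of every state. We conclude as in \cite{Ha,Ke}. Since $\tau$ is fixed, we can treat finitely many states one after another. Hence $(\tau,\ldots,\tau)$ lies in the closed convex hull of the diagonal orbit of any finite tuple of states. A bounded functional is a linear combination of four states, so none separates $\tau(x)1$ from the closed convex hull in (iii).
\end{proof}

\begin{corollary}\label{cor:selfless}
Let $\Gamma$ be infinite and virtually polycyclic. Then $C_r^*(\Gamma,\sigma)$ is selfless if and only if it is simple, if and only if condition \textup{(iv)} of Theorem~\ref{thm:A} holds.
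\end{corollary}
\begin{proof}
Selfless algebras are simple \cite{Ro}. Conversely, suppose that the algebra is simple. It has a unique trace by Theorem~\ref{thm:A}, and finite nuclear dimension by Eckhardt--Wu~\cite{EW}. For a simple unital nuclear infinite-dimensional algebra with a unique trace, finite nuclear dimension gives $\mathcal Z$-stability \cite{Wi}, hence strict comparison \cite{Rd}, and hence selflessness \cite{Ro}.
\end{proof}

\section{Simplicity of crossed products}\label{sec:simple}

For general coefficients there is no fixed affine action to which Theorem~\ref{thm:affine} could be applied. Simplicity instead yields a minimal set of measures which is closed under all translations. In this section $\sigma=1$. We identify a measure on $\wh V$ with its Fourier transform, a positive definite function on $V$.

\begin{proposition}\label{prop:X}
Suppose that $A\rtimes_r\Gamma$ is simple, and let $P$ be a pseudo-expectation. Then $P$ is canonical on $\FC(\Gamma)$. Moreover, there is a compact $\Gamma$-minimal set $X\subseteq\Prob(\wh V)$, invariant under translations, such that for $g\in V$ we have $x_g\ne0$ if and only if $\wh\nu(g)\ne0$ for some $\nu\in X$.
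\end{proposition}
\begin{proof}
The algebra $D$ is simple \cite[Theorem~5.5]{KS}. The first assertion is then \cite[Lemma~4.3]{AKN}. Indeed, the sum of the $w_h$ over a finite nontrivial conjugacy class is central and lies in $\ker E$, so it vanishes.

Let $D_V=I\rtimes_rV$. If $J$ is a proper $\Gamma$-invariant ideal of $D_V$, then the closed span of $J\lambda_\Gamma$ is an ideal of $D$. The canonical expectation onto $D_V$ maps it into $J$, so it is proper. Hence $J=0$.

By \eqref{eq:w}, the algebra $\mathcal C=C^*(w_g:g\in V)$ is unital, $\Gamma$-invariant and central in $D_V$. A proper ideal of $\mathcal C$ generates a proper ideal of $D_V$, so $\mathcal C$ is $\Gamma$-simple. Its spectrum $X$ is therefore minimal. We regard $\xi\in X$ as the function $g\mapsto\xi(w_g)$ on $V$. The dual action on $D_V$ multiplies $w_g$ by $\chi(g)$, so $X$ is closed under multiplication by characters $\chi\in\wh V$.

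It remains to check positive definiteness. Let $g_1,\ldots,g_n\in V$ and write $u_i=\lambda_{g_i}$. The element $w_{g_i^{-1}g_j}^*=u_j^*u_iP(u_i^*u_j)$ is central in $D_V$, so conjugation by $u_j$ leaves it unchanged. Hence
\[
\bigl[w_{g_i^{-1}g_j}^*\bigr]_{i,j}=\bigl[u_iP(u_i^*u_j)u_j^*\bigr]_{i,j}\ge0
\]
by complete positivity of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the results of \cite{AKN} quoted in Section~\ref{sec:setup}, it suffices to show that simplicity forces every pseudo-expectation $P$ to equal $E$. Suppose that $P\ne E$, and take $X$ from Proposition~\ref{prop:X}. By Proposition~\ref{prop:detect}, the set $\Sigma=\{g\in V\setminus\{e\}:x_g\ne0\}$ is nonempty. It contains no element with finite $\Gamma$-orbit.

\smallskip
\noindent\emph{The semisimple case.}
Let $\Delta$ be a finite index normal subgroup whose action on $V$ is semisimple. By minimality of $X$, there are a finite set $F\subseteq\Sigma$ and $c>0$ such that $\sum_{g\in F}|\wh\nu(\delta g)|^2\ge c$ for all $\nu\in X$ and $\delta\in\Delta$. Fix $\nu\in X$, and let $\eta$ be the law of $\chi'/\chi$ under $\nu\otimes\nu$. Then $\wh\eta=|\wh\nu|^2$.

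Lemma~\ref{lem:tame} gives a compact, Haar null, $\Delta$-invariant set $Z\subseteq\wh V$ with $\eta(Z)>0$. Taking a finite union, we make $Z$ invariant under $\Gamma$. Some translate of $\nu$ gives $Z$ a mass $t>0$. The set $\{\nu'\in X:\nu'(Z)\ge t\}$ is nonempty, closed and invariant, so it equals $X$. Averaging over all translates of $\nu$ shows that $Z$ has Haar measure at least $t$. This is a contradiction.

\smallskip
\noindent\emph{The virtually cyclic case.}
Let $\Gamma_0$ be a finite index normal subgroup whose image in $\GL(V)$ is generated by one element $a$. We may replace $a$ by any positive power, and $\Gamma_0$ accordingly. Suppose that all eigenvalues of $a$ on $M=\langle\Sigma\rangle$ have modulus at most one. By Kronecker's theorem, a power of $a$ is then unipotent on $M$. This contradicts Proposition~\ref{prop:detect}(ii).

We may therefore assume that, for some $g\in\Sigma$, the map $a$ has an eigenvalue $\kappa$ with $|\kappa|\ge4$ on the span of the vectors $a^ng$. Choose a homomorphism $\ell\colon V\to\C$ with $\ell(a^ng)=\kappa^n$ for $n\geq0$. The space $X$ is a finite disjoint union of clopen $\Gamma_0$-minimal sets. Each is translation invariant, because $\wh V$ is connected. Choose one of them, $X_0$, containing a measure $\nu$ with $\wh\nu(g)\ne0$. Write $\wh\nu(a^ng)=|\wh\nu(a^ng)|e^{2\pi i\theta_n}$.

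We use the nested disc argument familiar from lacunary sequences and Schmidt games. Start with a closed disc $B_0\subseteq\C$ of radius one. Given $B_n$ of radius $|\kappa|^{-n}$, the concentric disc of half the radius contains a point $t_n$ with $\operatorname{Re}(t_n\kappa^n)+\theta_n\in\frac12+\Z$. Let $B_{n+1}\subseteq B_n$ be the closed disc of radius $|\kappa|^{-n-1}$ about $t_n$. If $t$ is the common point of these discs, then $\operatorname{Re}(t\kappa^n)+\theta_n$ is within $\frac14$ of $\frac12+\Z$ for every $n\geq0$.

Let $\nu'\in X_0$ be the translate of $\nu$ by the character $e^{2\pi i\operatorname{Re}(t\ell(\cdot))}$. Then $\operatorname{Re}\wh{\nu'}(a^ng)\le0$ for all $n\ge0$. One-sided orbits of a minimal homeomorphism of a compact space are dense. Hence $\operatorname{Re}\wh\rho(g)\le0$ for every $\rho\in X_0$. But a suitable translate of $\nu$ has a positive coefficient at $g$, which is a contradiction.
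\end{proof}

\begin{remark}\label{rem:higher}
Suppose that $\Gamma$ acts on $V$ through an abelian group. Suppose also that Haar measure is the only nonatomic invariant probability measure on $\wh V$. Then the conclusion of Theorem~\ref{thm:C} still holds. Indeed, if $P\ne E$, integrate the measures $\eta$ from the semisimple case against an invariant measure on $X$. The result is invariant and is not Haar measure, so it has an atom. Then some $\nu\in X$ has an atom, and the argument of that case applies with $Z=\{1\}$. For totally irreducible actions that are not virtually cyclic, the assumption on invariant measures is the conjectural toral analogue of Furstenberg's $\times2,\times3$ problem.
\end{remark}

\begin{example}
Let $d\ge2$, let $\Lambda\le\SL_d(\Z)$ be Zariski dense, and put $\Gamma=\Z^d\rtimes\Lambda$. All nontrivial conjugacy classes of $\Gamma$ are infinite, so Kleppner's condition holds for every cocycle. The nontrivial abelian normal subgroups of $\Gamma$ are finite index subgroups of $\Z^d$. A $1$-cocycle $b\colon\Lambda\to\T^d$ defines an affine action, whose reduced crossed product is a twisted algebra $C_r^*(\Gamma,\sigma_b)$. The subgroup $m\Z^d$ lifts to a normal subgroup of $\Gamma_{\sigma_b}$ exactly when $m[b]=0$ in $H^1(\Lambda,\T^d)$. So $C_r^*(\Gamma,\sigma_b)$ is simple, equivalently has a unique trace, exactly when $[b]$ has infinite order.

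Now let $d=2$, let $\theta$ be irrational, and put
\[
\sigma\bigl((v,a),(v',a')\bigr)=e^{\pi i\theta\det(v,\,av')}.
\]
No finite index subgroup of $\Z^2$ has abelian preimage in $\Gamma_\sigma$. By Theorem~\ref{thm:A}, both $C_r^*(\Gamma,\sigma)$ and $A=C_r^*(\Gamma,\overline\sigma)$ are simple. Let $\Gamma$ act on $A$ by conjugation with the canonical unitaries. Then
\[
A\rtimes_r\Gamma\cong A\otimes_{\min}C_r^*(\Gamma,\sigma)
\]
is simple, and it has GPAP by Theorem~\ref{thm:C}. Neither sufficient condition of \cite{AKN} applies. The group $\Gamma$ is not FC-hypercentral. The obstruction does not vanish, since the unitaries implementing the action of $\Z^2$ on the injective envelope of $A$ are unique up to scalars and do not commute.
\end{example}

\begin{thebibliography}{BKKO}
\bibitem[AKN]{AKN} T. Amrutam, F. Khosravi and Z. Naghavi, \emph{Unique equivariant pseudo expectation and generalized Powers averaging for crossed product}, arXiv:2609.35567.
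\bibitem[AU]{AU} T. Amrutam and D. Ursu, \emph{A generalized Powers averaging property for commutative crossed products}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem[BV]{BV} U. Bader and I. Vigdorovich, \emph{Charmenability and stiffness of arithmetic groups}, arXiv preprint, 2022.
\bibitem[BO16]{BO16} E. B\'edos and T. Omland, \emph{On twisted group $C^*$-algebras associated with FC-hypercentral groups and other related groups}, Ergodic Theory Dynam. Systems 36 (2016).
\bibitem[BO18]{BO18} E. B\'edos and T. Omland, \emph{On reduced twisted group $C^*$-algebras that are simple and/or have a unique trace}, J. Noncommut. Geom. 12 (2018), 947--996.
\bibitem[BQ]{BQ} Y. Benoist and J.-F. Quint, \emph{Mesures stationnaires et ferm\'es invariants des espaces homog\`enes}, Ann. of Math. 174 (2011).
\bibitem[BFLM]{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss and S. Mozes, \emph{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. 24 (2011).
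\bibitem[BKKO]{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES 126 (2017).
\bibitem[BK]{BK} R. S. Bryder and M. Kennedy, \emph{Reduced twisted crossed products over $C^*$-simple groups}, Int. Math. Res. Not. (2018).
\bibitem[EW]{EW} C. Eckhardt and J. Wu, \emph{Nuclear dimension and virtually polycyclic groups}, arXiv preprint, 2024.
\bibitem[GU]{GU} S. Geffen and D. Ursu, \emph{Simplicity of crossed products by FC-hypercentral groups}, arXiv:2304.07852.
\bibitem[Gl]{Gl} S. Glasner, \emph{Proximal flows}, Lecture Notes in Math. 517, Springer, 1976.
\bibitem[Haa]{Ha} U. Haagerup, \emph{A new look at $C^*$-simplicity and the unique trace property of a group}, Operator Algebras and Applications, Abel Symp. 12, Springer, 2016.
\bibitem[Hah]{Hahn} F. J. Hahn, \emph{On affine transformations of compact abelian groups}, Amer. J. Math. 85 (1963).
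\bibitem[Ham]{Ham} M. Hamana, \emph{Injective envelopes of $C^*$-dynamical systems}, Tohoku Math. J. 37 (1985).
\bibitem[HLL]{HLL} W. He, T. Lakrec and E. Lindenstrauss, \emph{Affine random walks on the torus}, Int. Math. Res. Not. (2022).
\bibitem[HS]{HS} W. He and N. de Saxc\'e, \emph{Semisimple random walks on the torus}, Ergodic Theory Dynam. Systems 45 (2025).
\bibitem[HP]{HP} H. Hoare and W. Parry, \emph{Affine transformations with quasi-discrete spectrum. I}, J. London Math. Soc. 41 (1966).
\bibitem[KK]{KK} M. Kalantar and M. Kennedy, \emph{Boundaries of reduced $C^*$-algebras of discrete groups}, J. Reine Angew. Math. 727 (2017).
\bibitem[Ke]{Ke} M. Kennedy, \emph{An intrinsic characterization of $C^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem[KS]{KS} M. Kennedy and C. Schafhauser, \emph{Noncommutative boundaries and the ideal structure of reduced crossed products}, Duke Math. J. 168 (2019).
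\bibitem[LV]{LV} A. Levit and I. Vigdorovich, \emph{Characters of solvable groups, Hilbert--Schmidt stability and dense periodic measures}, Math. Ann. 389 (2024).
\bibitem[Ne]{Ne} P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. 27 (1976).
\bibitem[Om]{Om} T. Omland, \emph{Selflessness for twisted group $C^*$-algebras of amenable groups and their inclusions}, arXiv:2606.27198.
\bibitem[Pa]{Pa} J. A. Packer, \emph{Twisted group $C^*$-algebras corresponding to nilpotent discrete groups}, Math. Scand. 64 (1989).
\bibitem[Po]{Po} R. T. Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. 42 (1975).
\bibitem[Ra]{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem[Rob]{Ro} L. Robert, \emph{Selfless $C^*$-algebras}, Adv. Math. 478 (2025).
\bibitem[R{\o}r]{Rd} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras}, Internat. J. Math. 15 (2004).
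\bibitem[Se]{Se} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.
\bibitem[Wi]{Wi} W. Winter, \emph{Nuclear dimension and $\mathcal Z$-stability of pure $C^*$-algebras}, Invent. Math. 187 (2012).
\end{thebibliography}
\end{document}
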